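\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sharp conditions for $C^{2,\alpha}$ estimates without a Laplacian bound in complex and almost complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which H\"older exponents of the data allow the Laplacian bound to be removed from the $C^{2,\alpha}$ estimates of Tosatti-Wang-Weinkove-Yang and Chu on compact almost Hermitian manifolds. For the complex $k$-Hessian equation, $2\le k\le n$, with H\"older right hand side, the admissible background form has to be $C^{1,1-2/k}$ (Lipschitz if $k=2$), and this suffices. For the $\sigma_n/\sigma_k$ equations with a subsolution, the right hand side has to be Lipschitz. We also treat the $(n-1)$-plurisubharmonic versions. For less regular background forms, we replace the Laplacian bound by a H\"older bound on the gradient with the optimal range of exponents.
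\end{abstract}

\section{Introduction}
A Schauder estimate should control a solution in $C^{2,\alpha}$ by the data of the equation alone. For the fully nonlinear equations of complex and almost complex geometry, Tosatti-Wang-Weinkove-Yang \cite{TWWY} obtained such an estimate under the extra hypothesis $\Delta u\le K$, and Chu \cite{Chu} reached the optimal H\"older exponent under the same hypothesis. In this paper, we find out when this hypothesis can be dropped.

Let $(M,J,\omega)$ be a compact connected almost Hermitian manifold of real dimension $2n\geq4$. We identify real $(1,1)$ forms with Hermitian endomorphisms, so that $\omega$ corresponds to $I$. We write $\ddb u=-\frac12(d(du\circ J))^{(1,1)}$ and $\Delta u=\tr\ddb u$, and we consider
\begin{equation}\label{eq}
F(\chi_u)=e^{\psi},\qquad \chi_u:=\chi+\ddb u\in\Gamma,\qquad \sup_M u=0 .
\end{equation}
Let $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, $F_m=(\sigma_n/\sigma_{n-m})^{1/m}$ and $T(B)=\frac{1}{n-1}((\tr B)I-B)$. The pair $(F,\Gamma)$ is one of the following, and we attach two numbers $p,q$ to each.
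\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c}
 & \multicolumn{1}{c|}{$F$} & $\Gamma$ & $p$ & $q$\\ \hline
(I) & $\sigma_k^{1/k}$, \ $2\le k\le n$ & $\Gamma_k$ & $k-1$ & $0$\\
(II) & $F_m$, \ $1\le m\le n-1$ & $\Gamma_n$ & $\max(1,m-1)$ & $1$\\
(III) & $F_m\circ T$, \ $1\le m\le n$ & $T^{-1}(\Gamma_n)$ & $\max(1,m-1)$ & $1$ if $m=1$, \ $0$ if $m\ge2$
\end{tabular}
\end{center}
Up to linear changes of $\chi$ and affine changes of $\psi$, these are the equations of \cite[Theorem 1.1]{Chu}, apart from $\sigma_1$ and $\sigma_k\circ T$ with $k<n$. We leave those aside because they are uniformly elliptic after normalization (see \cite{LT}), so that the classical theory applies.

We write $\cC^s=C^{0,s}$ for $0<s\le1$ and $\cC^s=C^{1,s-1}$ for $1<s<2$. In particular, $\cC^1$ means Lipschitz. Throughout the paper we assume
\begin{equation}\label{data}
\|\psi\|_{\cC^{\alpha}(M)}+\|\chi\|_{\cC^{\beta}(M)}\le K,\qquad \alpha\in(0,1],\quad\beta\in(0,2).
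\end{equation}
Some positivity of $\chi$ is needed even for smooth data. We use a quantitative form of Sz\'ekelyhidi's condition \cite{Sz} that $0$ is a subsolution: at every point and for every orthogonal projection $E$ of complex rank one,
\begin{equation}\label{sub}
\chi-K^{-1}I+KE\in\Gamma\quad\text{and}\quad F(\chi-K^{-1}I+KE)\ge e^{\psi}.
\end{equation}
When $q=0$, we have $F(I+tE)\to\infty$ as $t\to\infty$. In this case (\ref{sub}) follows, with a larger $K$, from $\chi-K^{-1}\omega\in\Gamma$.

We now review earlier work, beginning with the complex Monge-Amp\`ere equation. Li-Li-Zhang \cite{LLZ} weakened the Laplacian bound to a $C^{1,s}$ bound with $s$ close to $1$. Deng-Hu-Huang-Liu-Sheng-Zhang \cite{DH} reached the sharp range $s>1-2/n$ in $\mathbb C^n$. On compact K\"ahler manifolds with $\chi=\omega$, Li-Wang-Zheng \cite{LWZ} removed the bound altogether, answering a question of Chen-Cheng \cite{CC}. Huang-Zhang \cite{HZ} treated the Dirichlet problem.

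For the complex Hessian equations in $\mathbb C^n$, Jin-Liu-Zhang \cite{JLZ} proved the interior estimate for $s>1-2/k$. Global $C^{2,\alpha}$ estimates were obtained by Xu \cite{Xu} on K\"ahler manifolds and in \cite{Herm} on Hermitian manifolds. To our knowledge, all the global results take $\chi$ smooth and $J$ integrable.

For equations (II) and (III), and for non-integrable $J$, estimates with smooth data are given in \cite{SW,FLM,TW,Sz,CTW,CHZ}. We know of no estimate for H\"older data in these cases without a Laplacian bound. For the real equation $\sigma_2/\sigma_1=f$, it is known that Lipschitz and H\"older right hand sides behave differently \cite{JL,Quot}.

Our main result is the following.

\begin{theorem}\label{A}
Assume (\ref{data}), (\ref{sub}) and
\begin{equation}\label{range}
\alpha\ge q,\qquad \beta\ge\frac{2p}{p+1}.
\end{equation}
Let $u\in C^2(M)$ solve (\ref{eq}). Then, for every $\gamma\in(0,1)$ with $\gamma\le\min(\alpha,\beta)$,
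\begin{equation}\label{est}
\|u\|_{C^{2,\gamma}(M)}\le C,
\end{equation}
where $C$ depends only on $(M,J,\omega)$, $F$, $\alpha$, $\beta$, $\gamma$ and $K$.
\end{theorem}

No bound on $u$ is assumed, and the endpoints in (\ref{range}) are included. For rougher $\chi$, a hypothesis on $u$ is needed, but a much weaker one than in \cite{Chu}.

\begin{theorem}\label{B}
Assume (\ref{data}) with $\beta<\frac{2p}{p+1}$. Let $u\in C^2(M)$ solve (\ref{eq}), and suppose that $\|u\|_{\cC^{a_0}(M)}\le K$ for some $a_0\in(1,2)$ with
\begin{equation}\label{range2}
q(2-a_0)<\alpha,\qquad p(2-a_0)<\beta .
\end{equation}
Then (\ref{est}) holds for the same range of $\gamma$, with $C$ depending also on $a_0$. Condition (\ref{sub}) is not required.
\end{theorem}

Theorem \ref{B} covers the whole range $\alpha,\beta\in(0,1)$ of \cite{Chu}, and the hypotheses there imply a $\cC^{a_0}$ bound for every $a_0<2$. Our third result shows that neither (\ref{range}) nor (\ref{range2}) can be relaxed, for any of the equations and in any dimension.

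\begin{theorem}\label{C}
Let $M$ be a flat complex torus. In each of the following cases there are smooth $(u_\varepsilon,\chi_\varepsilon,\psi_\varepsilon)$ which satisfy (\ref{eq}), $\chi_\varepsilon\ge\omega$ and (\ref{sub}) with a fixed $K$, while $\sup_M\Delta u_\varepsilon\to\infty$ as $\varepsilon\to0$.
\begin{enumerate}[(1)]
\item Given $0<\beta<\frac{2p}{p+1}$, we can keep $\chi_\varepsilon$ bounded in $\cC^\beta$, $\psi_\varepsilon$ bounded in $C^\infty$, and $u_\varepsilon$ bounded in $\cC^{2-\beta/p}$.
\item Given $q=1$ and $0<\alpha<1$, we can keep $\chi_\varepsilon$ fixed, $\psi_\varepsilon$ bounded in $\cC^\alpha$, and $u_\varepsilon$ bounded in $\cC^{2-\alpha}$.
\end{enumerate}
\end{theorem}

The threshold arises as follows. We maximize the difference between $e^u$ and a Gaussian average of $e^u$ over the center, the scale $r$ and the shape of the Gaussian. Suppose that the Hessian has size $N$ at scale $r$. Strict concavity of $F$ gains $N^{-p}$, the subsolution gains a large multiple of $Nr^2$, and the oscillation of $\chi$ costs $r^\beta$. The gains win for every $N$ precisely when $\beta\ge\frac{2p}{p+1}$.

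Several ingredients have earlier sources. Comparison of $u$ with its averages through concavity is used in \cite{DH,JLZ}, and case (I) of Lemma \ref{gap} is close to \cite[Lemma 2.1 and (3.1)]{JLZ}. Optimizing over the scale is in the spirit of Kiselman's minimum principle as used by Demailly \cite{De}, and moving pairs of points follows Ishii-Lions \cite{IL}. The weight $e^{-\Lambda u}$ appears in \cite{CTW}. Our passage from $u$ to $e^u$ plays the role of the gradient term of Hou-Ma-Wu \cite{HMW}. We also use the Liouville theorem of Dinew-Ko{\l}odziej \cite{DK} and Sz\'ekelyhidi \cite{Sz}. The examples are anisotropic variants of the Pogorelov-type solutions in \cite{Bl}; see \cite{JLZ2} for related examples with rough densities.

In Section 2 we reduce Theorems \ref{A} and \ref{B} to a $\cC^a$ estimate for $a<2$, which we prove in Section 3. Section 4 contains the examples and Section 5 an existence theorem. Two standard lemmas are proved in the Appendix.

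\section{The proofs of Theorem \ref{A} and Theorem \ref{B}}
We first state the result of Chu that we use.

\begin{theorem}[Chu {\cite[Theorem 1.1]{Chu}}]\label{Chu}
Let $\gamma\in(0,1)$, and let $u\in C^2(M)$ solve (\ref{eq}) with $\chi,\psi\in C^\gamma(M)$. Then $u\in C^{2,\gamma}(M)$. Its norm is bounded in terms of $(M,J,\omega)$, $F$, $\gamma$, $\|\chi\|_{C^\gamma}$, $\|\psi\|_{C^\gamma}$, $\|u\|_{L^\infty}$ and $\sup_M\Delta u$.
\end{theorem}

Write $A\cdot B=\tr(AB)$. Each $F$ is concave, homogeneous of degree one and unitarily invariant, and $\|B\|\le C\tr B$ on $\Gamma$. If $B_0\in\Gamma$ and $A=DF(B_0)$, then $A>0$ and
\begin{equation}\label{support}
A\cdot B_0=F(B_0),\qquad A\cdot B\ge F(B)\ \ \text{for }B\in\Gamma,\qquad \cF:=\tr A\ge F(I).
\end{equation}

Let $\nabla$ be the canonical connection, which preserves $\omega$ and $J$ and whose torsion has no $(1,1)$ part. Let $\exp$ be its exponential map, and let $\Pi_v$ be the parallel transport along $\exp_x(\tau v)$, $0\le\tau\le1$. The map $\Pi_v$ is unitary. The torsion condition gives
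\[
2\ddb u(\xi,J\xi)=\nabla^2u(\xi,\xi)+\nabla^2u(J\xi,J\xi).
\]
Thus, if $e_1,\dots,e_{2n}$ is an orthonormal eigenbasis of $A$ with $e_{n+i}=Je_i$ and eigenvalues $A_{n+i}=A_i$, then
\begin{equation}\label{geod}
A\cdot\ddb u(x)=\frac12\sum_{i=1}^{2n}A_i\,\frac{d^2}{d\tau^2}\Big|_{\tau=0}u(\exp_x\tau e_i).
\end{equation}
Fix $\rho_0\in(0,1)$ much smaller than the injectivity radius, and put $\hat u=u\circ\exp_x$ on $\{|v|\le4\rho_0\}\subset T_xM\cong\mathbb C^n$. Then
\begin{equation}\label{normal}
\Pi_v^*(\ddb u)=\ddb\hat u(v)+E_2(v)D^2\hat u(v)+E_1(v)D\hat u(v).
\end{equation}
On the right, $\ddb$ is the flat operator. The coefficients $E_1,E_2$ are smooth, uniformly in $x$, and vanish at $v=0$. We also define $\Phi$ by $\exp_x\Phi(z,v)=\exp_{\exp_xz}(\Pi_zv)$, so that
\begin{equation}\label{Phi}
\Phi(z,0)=z,\qquad\Phi(0,v)=v .
\end{equation}

By Lemma \ref{C0} or by hypothesis, $\|u\|_{L^\infty}\le C$ in both theorems. The main step is the next proposition.

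\begin{proposition}\label{main}
Under the assumptions of Theorem \ref{A} or Theorem \ref{B}, we have $\|u\|_{\cC^a(M)}\le C$ for every $a\in(1,2)$, where $C$ depends only on $a$ and the data of the theorem.
\end{proposition}

Both its proof and its application rest on the following form of strict concavity.

\begin{lemma}\label{gap}
Let $A=DF(B_0)$ with $B_0\in\Gamma$. There is a Hermitian matrix $P$ with $I\le P\le2I$, depending only on $B_0$, with the following property. Suppose that $B_\pm=\bar B\pm Z\in\Gamma$ satisfy $F(B_\pm)\ge s$ and $\|B_\pm\|\le N$, and let $\delta\in(0,1]$.
\begin{enumerate}[(a)]
\item If $|\tr Z|\ge\delta N$, then $A\cdot\bar B\ge s+c\delta^2\cF N^{-p}$.
\item If $|P\cdot Z|\ge\delta N$, then $A\cdot\bar B\ge s+c\delta^2N^{-q}$.
\end{enumerate}
Here $c>0$ depends only on $n$ and on positive upper and lower bounds for $s$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $s=1$. Then $N\ge c$. We take $P=I$ unless otherwise stated.

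\emph{Case (I).} Write $\sigma_1(B_\pm)=(1\pm t)\sigma_1(\bar B)$, where $c\delta\le|t|<1$. Since $(\sigma_k/\sigma_1)^{1/(k-1)}$ is concave on $\Gamma_k$,
\[
\sigma_k(\bar B)^{\frac1{k-1}}\ge\tfrac12\Big((1+t)^{-\frac1{k-1}}+(1-t)^{-\frac1{k-1}}\Big)\ge1+c\delta^2 .
\]
By (\ref{support}), this gives (b). It also gives $\sigma_k(\bar B-\tau I)\ge1$ for $0\le\tau\le c'\delta^2N^{1-k}$. This segment therefore stays in $\Gamma_k$, and $A\cdot\bar B-\tau\cF\ge1$ on it. This proves (a).

\emph{Case (II).} Here we allow $m=n$ as well. Note that $F_m(B)^{-m}=\sigma_m(B^{-1})$. With $X=\bar B^{-1/2}Z\bar B^{-1/2}$, the geometric mean of $B_+$ and $B_-$ is
\[
B_\#=\bar B^{1/2}(I-X^2)^{1/2}\bar B^{1/2}\le\bar B-\tfrac12Z\bar B^{-1}Z\le\bar B-\frac{Z^2}{2N}.
\]
For any matrix $G$, the Cauchy-Binet formula shows that $\sigma_m(G\operatorname{diag}(t)G^*)$ is a polynomial in $t$ with nonnegative coefficients. Diagonalizing $X$ and applying the Cauchy-Schwarz inequality, we obtain
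\[
\sigma_m(B_\#^{-1})^2\le\sigma_m(B_+^{-1})\sigma_m(B_-^{-1})\le1.
\]
Let $\lambda_1\le\dots\le\lambda_n\le N$ be the eigenvalues of $B_\#/F_m(B_\#)$ and put $\kappa_i=1/\lambda_i$. Then $\sigma_m(\kappa)=1$ and $\kappa_1\cdots\kappa_m\ge c$. If $A_1\ge\dots\ge A_n$ are the eigenvalues of $A$, we get
\begin{equation}\label{gap1}
A\cdot\bar B\ge\sum_{i=1}^nA_i\lambda_i+\frac{A\cdot Z^2}{2N}.
\end{equation}
The last term is at least $\varepsilon A_n\lambda_n$ with $\varepsilon=\delta^2/(2n)$. Let $\lambda'$ be obtained from $\lambda$ by multiplying $\lambda_n$ by $1+\varepsilon$, and put $y=\sum A_i\lambda_i'$. Then $\sigma_m(1/\lambda')\le1-\varepsilon\mu/2$, where $\mu=\kappa_1\cdots\kappa_{m-1}\kappa_n\le1$. Hence
\begin{equation}\label{gap2}
A\cdot\bar B\ge y\ge F_m(\lambda')\ge1+c\varepsilon\mu .
\end{equation}
Since $\kappa_1\cdots\kappa_{m-1}\ge c$, we have $\mu\ge c/N$, which proves (b) with $q=1$. Moreover, (\ref{gap2}) gives
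\[
y-1\ge c'\varepsilon\mu y\ge c'\varepsilon\cF\mu/\kappa_1.
\]
If $m\ge2$, then $\mu/\kappa_1\ge N^{1-m}$. If $m=1$, then $\kappa_1\le1$ and $\mu/\kappa_1\ge N^{-1}$. This proves (a).

\emph{Case (III).} The map $T$ is self-adjoint and preserves traces, and $A=T(\tilde A)$ with $\tilde A=DF_m(TB_0)$. Applying the previous case to $TB_\pm$ and $\tilde A$ gives (a), and also (b) when $m=1$. Let $m\ge2$. Let $\pi$ be the projection onto the span of eigenvectors for the two largest eigenvalues $\tilde A_1\ge\tilde A_2$, and take $P=(n-1)T(\pi)=2I-\pi$. The hypothesis of (b) gives $|\pi\cdot TZ|\ge c\delta N$, so $\tilde A\cdot(TZ)^2\ge c\tilde A_2\delta^2N^2$. By (\ref{gap1}), we may now multiply $\lambda_2$, instead of $\lambda_n$, by $1+c\delta^2$. Then (\ref{gap2}) holds with $\mu$ replaced by $\kappa_1\cdots\kappa_m\ge c$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{A} and Theorem \ref{B}]
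By Theorem \ref{Chu}, it is enough to bound $\Delta u$ from above. Put $\gamma_1=\min(\alpha,\beta,\frac12)$ and $\varepsilon=\gamma_1/16$, and define $a$ by $(p+2)(2-a)=\gamma_1/4$. Then $a-1>\gamma_1$. Let $\varphi$ be smooth and supported in the unit ball, and let $E$ be smooth with $E(0)=0$. Proposition \ref{main} and one integration by parts, applied to $D\hat u-D\hat u(0)$, give for $r\le\rho_0$
\begin{equation}\label{ibp}
\Big|\int D^2\hat u(ry)\varphi(y)\,dy\Big|\le Cr^{a-2},\qquad
\Big|\int E(ry)D^2\hat u(ry)\varphi(y)\,dy\Big|\le Cr^{a-1}.
\end{equation}

Let $g$ be a smooth, radial, nonincreasing probability density supported in the unit ball. Define
\[
U_0(x,s)=\int_{T_xM}\big(u(\exp_x\sqrt s\,y)-u(x)\big)g(y)\,dy .
\]
By Theorem \ref{Chu}, $u\in C^{2,\gamma_1}$, although we have no uniform bound yet. Thus $U_0/s=c_g\Delta u+O(s^{\gamma_1/2})$, where $c_g>0$ and the implied constant depends on $u$. Since $\varepsilon<\gamma_1/2$, the maximum $m_0$ of $U_0/s+s^\varepsilon$ on $M\times[0,\rho_0^2]$ is attained at a point $(x,s)$ with $s=r^2>0$. We have
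\[
c_g\sup_M\Delta u\le m_0\le Cr^{-2},
\]
so it suffices to bound $r$ from below. We may assume that $r$ is small. Then $U_0+s^{1+\varepsilon}-m_0s$ has an interior maximum at $(x,s)$, and in normal coordinates
\begin{equation}\label{max0}
D_x^2U_0\le0,\qquad s\,\partial_s^2U_0\le-\varepsilon r^{2\varepsilon}.
\end{equation}

Put $\tilde g(y)=\frac12\int_{|y|}^\infty tg(t)\,dt$. Then $D\tilde g=-\frac12yg$ and $0\le\tilde g\le g/4$. If $\Delta_0$ is the Euclidean Laplacian, integration by parts gives
\[
\partial_sU_0=\int\Delta_0\hat u(ry)\tilde g\,dy,\qquad
s\,\partial_s^2U_0=\int\Delta_0\hat u(ry)\varphi\,dy,
\]
where $\varphi=-\frac12\operatorname{div}(y\tilde g)=\frac14|y|^2g-n\tilde g$. In particular, $g\pm\varphi/n$ are probability densities. Define
\[
B_\pm=\bar B\pm Z=\int(\Pi_{ry}^*\chi_u)\,(g\pm\varphi/n)\,dy .
\]
By Jensen's inequality, (\ref{normal}), (\ref{ibp}) and (\ref{max0}),
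\[
F(B_\pm)\ge e^{\psi(x)}-Cr^{\gamma_1},\qquad \|B_\pm\|\le N:=Cr^{a-2},\qquad |\tr Z|\ge cr^{2\varepsilon}-Cr^{\gamma_1}\ge c'r^{2\varepsilon}.
\]

Next, $U_0(\exp_xz,s)=\int\hat u(\Phi(z,ry))g\,dy-\hat u(z)$. By (\ref{Phi}), both $D_z\Phi(0,v)-I$ and $D_z^2\Phi(0,v)$ vanish at $v=0$. So (\ref{ibp}) and (\ref{max0}) give
\[
\int D^2\hat u(ry)g\,dy\le D^2\hat u(0)+Cr^{a-1}I,
\]
and therefore $\bar B\le\chi_u(x)+Cr^{\gamma_1}I$. We apply Lemma \ref{gap}(a) with $B_0=\chi_u(x)$ and $\delta=cr^{2\varepsilon+2-a}$. It yields
\[
c\cF r^{\gamma_1/2}\le A\cdot\bar B-e^{\psi(x)}+Cr^{\gamma_1}\le C\cF r^{\gamma_1}.
\]
Hence $r\ge c$, as required.
\end{proof}

\section{The proof of Proposition \ref{main}}
We need the following Liouville theorem.

\begin{theorem}[Sz\'ekelyhidi {\cite[Theorem 20]{Sz}}]\label{Liou}
Let $v:\mathbb C^n\to\mathbb R$ be bounded and globally Lipschitz. Suppose that, for every $C^2$ function $\varphi$, we have $\ddb\varphi\in\overline\Gamma$ at the local maxima of $v-\varphi$ and $\ddb\varphi\notin\Gamma$ at its local minima. Then $v$ is constant.
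\end{theorem}

Fix $a\in(1,2)$ and suppose that the proposition fails. Then there are triples $(u_j,\chi_j,\psi_j)$ satisfying the hypotheses with the same data, such that $\|e^{u_j}\|_{\cC^a}\to\infty$. We usually omit the index $j$, and we write
\[
f=e^u,\qquad \cM=\|f\|_{\cC^a(M)},\qquad L=1+\|du\|_{L^\infty}.
\]
Since $u$ is bounded, interpolation gives $L\le C\cM^{1/a}$. Also $\Delta f\ge f\Delta u\ge-C$.

For Theorem \ref{A} we put $\phi(t)=e^{-\Lambda t}$, where $\Lambda\ge1$ is specified at the end. For Theorem \ref{B} we put $\phi=0$. A constant is called \emph{universal} if it depends only on $a$ and the data, and not on $\Lambda$. The constants $c_0,C_0,C_1,C_2$ and those implied by $O_0(\cdot)$ are universal, and $c_0,C_0$ may change from line to line. The symbols $c$, $C$, $O(\cdot)$ and $o(\cdot)$ may depend on $\Lambda$. We pass to subsequences freely, and all inequalities are meant for large $j$.

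Let $\eta$ be a radial cutoff function, equal to $1$ for $|v|\le\rho_0/2$ and supported in $|v|<\rho_0$. For a positive definite real symmetric endomorphism $\Sigma$ of $T_xM$, let $g_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. For $r>0$, define
\begin{gather*}
U(x,\Sigma)=\int_{T_xM}\big(e^{u(\exp_xv)-u(x)}-1\big)\eta(v)g_\Sigma(v)\,dv,\qquad \Psi(\Sigma)=\tr\big((\log\Sigma)^4\big),\\
Q(x,r,\Sigma)=r^{-a}\,U(x,r^2\Sigma)\,e^{\phi(u(x))-\Psi(\Sigma)}.
\end{gather*}
It will be important that $(\log t)^4$ has a single critical point, and that this point is degenerate.

\begin{lemma}\label{point}
The function $Q$ attains a positive maximum at some $(x,r,\Sigma)$. Put
\[
w=U(x,r^2\Sigma)e^{-\Psi(\Sigma)},\qquad N=w/r^2.
\]
Then $C^{-1}I\le\Sigma\le CI$, $c\cM r^a\le w\le C\cM r^a$, and
\begin{equation}\label{small}
r\to0,\qquad w\to0,\qquad L^2r^2=o(w).
\end{equation}
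In particular, $Lr\to0$ and $L^2=o(N)$.
\end{lemma}

\begin{proof}
For any points $x'=x_j'$ and scales $r'=r_j'\to0$, consider
\begin{equation}\label{blow}
\frac{f(\exp_{x'}r'y)-f(x')-r'df_{x'}(y)}{\cM r'^a}.
\end{equation}
These functions are bounded by $C|y|^a$, and their gradients have bounded $C^{a-1}$ seminorms. They subconverge in $C^1_{loc}(\mathbb C^n)$. By (\ref{normal}) and $\Delta f\ge-C$, the limit is subharmonic.

Since $\|f\|_{C^1}=o(\cM)$, the H\"older quotient of $df$ is at least $c\cM$ at a pair of points whose distance tends to $0$. Taking $x'$ and $r'$ from this pair, we get a nonzero limit. Being bounded by $C|y|^a$ with $1<a<2$, this limit is not harmonic, so its integral against $g_I$ is positive. As $\eta g_I$ is even, the linear term in (\ref{blow}) does not contribute to $U$. Hence $Q(x',r',I)\ge c\cM$.

For fixed $j$ we have $|U(x,r^2\Sigma)|\le C_j\min(1,r^2\tr\Sigma)$. So $Q$ tends to zero at infinity in the parameter space, and the maximum is attained. At a maximum point,
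\[
c\cM\le Q\le C\cM(\tr\Sigma)^{a/2}e^{-\Psi(\Sigma)}.
\]
This gives the bounds for $\Sigma$ and $w$. Since $w\le C$, we get $r\to0$. We also get $Lr\le Cw^{1/a}$, so it only remains to show that $w\to0$.

The functions $u(\exp_xry)$ are uniformly bounded and uniformly Lipschitz. Let $v$ be a limit. The rescaled equation is $F(r^2\chi_u)=r^2e^\psi\to0$. Perturb a test function so that its contact with $v$ is strict, and use (\ref{normal}) at the nearby contact points of the sequence. This shows that $v$ satisfies the hypotheses of Theorem \ref{Liou}. Thus $v$ is constant, and $w\to0$ by dominated convergence.
\end{proof}

From now on $(x,r,\Sigma)$ is this maximum point and $A=DF(\chi_u(x))$. We identify $T_xM$ with $\mathbb C^n$ by an eigenbasis $e_1,\dots,e_{2n}$ as in (\ref{geod}), and we assume $\Sigma\to\Sigma_\infty$. By (\ref{small}), the two sequences
\begin{equation}\label{hdef}
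\frac{f(\exp_xry)-f(x)-r\,df_x(y)}{f(x)\,w},\qquad \frac{u(\exp_xry)-u(x)-r\,du_x(y)}{w}
\end{equation}
subconverge in $C^1_{loc}$ to the same function $h$. It is subharmonic, with $h(0)=0$, $Dh(0)=0$ and $[Dh]_{C^{a-1}(\mathbb C^n)}<\infty$.

\begin{lemma}\label{limit}
For all $y\in\mathbb C^n$, $s>0$ and $\Sigma'>0$, we have
\begin{equation}\label{hmax}
0\le(g_{s^2\Sigma'}*h-h)(y)\le s^ae^{\Psi(\Sigma')},\qquad (g_{\Sigma_\infty}*h)(0)=e^{\Psi(\Sigma_\infty)}.
\end{equation}
Moreover, $[Dh]_{C^{a-1}}\le C_0$ and $C_0^{-1}I\le\Sigma_\infty\le C_0I$. For every Hermitian $P$ with $I\le P\le2I$, there is $\varphi\in C_c^\infty(\mathbb C^n)$ such that
\begin{equation}\label{test}
\int\varphi=0,\qquad|\varphi|\le\tfrac12g_{\Sigma_\infty},\qquad\Big|\int\varphi\,P\cdot\ddb h\Big|\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x'=\exp_xry$. Then $u(x')-u(x)\to0$. By (\ref{Phi}), $\Phi(ry,ry')=r(y+y')+O(r^2|y||y'|)$, and $Lr^2=o(w)$. Hence $U(x',r^2s^2\Sigma')/w\to(g_{s^2\Sigma'}*h-h)(y)$. Now (\ref{hmax}) follows from the maximality of $Q$ and the subharmonicity of $h$. Lemma \ref{heat} gives $[Dh]_{C^{a-1}}\le C_0$. Then $e^{\Psi(\Sigma_\infty)}\le C_0(\tr\Sigma_\infty)^{a/2}$, so $\Sigma_\infty$ lies in a universal compact set.

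It follows that $h$ lies in a universal compact subset of $C^0_{loc}$, consisting of nonzero functions bounded by $C_0|y|^a$. For such a function, the distribution $P\cdot\ddb h$ is not constant. Otherwise $h$ would be a polynomial, and hence zero. So the last integral in (\ref{test}) is nonzero for some $\varphi$ of mean zero. By compactness, finitely many $\varphi$ serve for all pairs $(h,P)$, with a common lower bound. Multiplying them by a small universal constant gives (\ref{test}).
\end{proof}

We now vary the maximum point. Let $\theta:\mathbb C^n\to\mathfrak u(n)$ be a real linear map with $\|\theta\|\le CL$, and put $R(v)=e^{\theta(v)}$. For Theorem \ref{B} we only use $\theta=0$. Given a unit vector $\xi$, define
\[
x(\tau)=\exp_x\tau\xi,\qquad y(\tau,v)=\exp_{\exp_xv}\big(\tau\,\Pi_vR(v)\xi\big),\qquad\mu(\tau,v)=u(y(\tau,v))-u(x(\tau)).
\]
We identify $T_{x(\tau)}M$ with $T_xM$ by parallel transport. Dots denote $\tau$-derivatives at $\tau=0$. We set
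\[
Xv=\theta(v)\xi,\qquad b=1+\|X\|\le CL,\qquad d\nu=e^{\mu(0,v)}\eta(v)g_{r^2\Sigma}(v)\,dv .
\]
The total mass of $\nu$ tends to $1$.

\begin{lemma}\label{variation}
There is a smooth curve $S(\tau)$ of real linear maps with
\begin{equation}\label{S}
S(0)=I,\qquad\dot S=X+O_0(1),\qquad\ddot S=O_0(b),
\end{equation}
such that $U(\tau)=U(x(\tau),r^2S(\tau)\Sigma S(\tau)^t)$ satisfies
\begin{equation}\label{Udd}
\ddot U\ge\int\big(\ddot\mu+\tfrac12\dot\mu^2\big)\,d\nu-Cb^2L^2r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(v)=R(v)\xi-\xi=\int_0^1e^{s\theta(v)}Xv\,ds$. Since $e^{s\theta(v)}$ is unitary,
\begin{equation}\label{zeta}
|\zeta(v)|\le\min(2,b|v|),\qquad\|D\zeta(v)-X\|\le CLb|v| .
\end{equation}
For $|v|\le2\rho_0$, $|\zeta|\le2$ and small $\tau$, define $W$ by
\[
\exp_{x(\tau)}W(\tau,v,\zeta)=\exp_{\exp_xv}\big(\tau\Pi_v(\xi+\zeta)\big).
\]
The derivatives of $W$ are bounded in terms of $(M,J,\omega)$ alone, and
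\[
W(0,v,\zeta)=v,\qquad W(\tau,0,0)=0,\qquad\partial_\tau W(0,0,\zeta)=\zeta .
\]
Put $V(\tau,v)=W(\tau,v,\zeta(v))$ and
\[
S(\tau)=D_vV(\tau,0)=W_v(\tau,0,0)+W_\zeta(\tau,0,0)X.
\]
This gives (\ref{S}). By the chain rule and (\ref{zeta}),
\[
\|D\dot V(v)-\dot S\|+\|D\ddot V(v)-\ddot S\|\le CLb|v| .
\]
Let $G=S^{-1}V$. Then $\dot G=\dot V-\dot Sv$ and $\ddot G=\ddot V-\ddot Sv-2\dot S\dot G$. Therefore
\[
|\dot G|+|v|\,\|D\dot G\|\le CLb|v|^2,\qquad|\ddot G|+|v|\,\|D\ddot G\|\le CLb^2|v|^2 .
\]
For small $\tau$, the map $V(\tau,\cdot)$ is a diffeomorphism onto a set containing the support of $\eta$. Changing variables, we obtain
\[
U(\tau)=\int\big(e^{\mu(\tau,v)}-1\big)\,\eta(V)\,\cK\,dv,\qquad\cK=g_{r^2\Sigma}(G)\det D_vG .
\]
The bounds for $G$, together with $Lr\le1$, give
\[
|\dot\cK|\le CLbr(1+|v|/r)^3g_{r^2\Sigma},\qquad|\ddot\cK|\le CLb^2r(1+|v|/r)^6g_{r^2\Sigma}.
\]
We differentiate twice. The terms with a derivative on $\eta$ are supported in $|v|\ge\rho_0/2$ and are $O(e^{-c/r^2})$. Thus
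\[
\ddot U=\int(\ddot\mu+\dot\mu^2)\,d\nu+2\int\dot\mu\,\frac{\dot\cK}{g_{r^2\Sigma}}\,d\nu+\int(e^\mu-1)\eta\,\ddot\cK\,dv+O(e^{-c/r^2}).
\]
The second term is at least $-\frac12\int\dot\mu^2d\nu-Cb^2L^2r^2$. The third is $O(b^2L^2r^2)$, because $|e^\mu-1|\le CL|v|$.
\end{proof}

We apply this lemma with $\xi=e_i$, using the same $\theta$ for all $i$, and we mark the corresponding objects with the index $i$. Write $u_i=du_x(e_i)$ and
\[
\cG=\frac12\sum_{i=1}^{2n}A_i\int\ddot\mu_i\,d\nu,\qquad
\cD=\frac14\sum_{i=1}^{2n}A_i\int\dot\mu_i^2\,d\nu,\qquad
\cH=\frac12\sum_{i=1}^{2n}A_iu_i^2 .
\]

\begin{lemma}\label{gain}
We have
\begin{equation}\label{G}
\cG\ge c_0\big(N^{-q}+\cF N^{-p}\big)-C_0\big(r^\alpha+\cF r^\beta\big)-o(\cF w).
\end{equation}
\end{lemma}

\begin{proof}
Let $B(v)$ and $\tilde\chi(v)$ be the pullbacks of $\chi_u$ and $\chi$ by the unitary map $\Pi_vR(v)$. Then $F(B(v))=e^{\psi(\exp_xv)}$. By (\ref{geod}) and (\ref{support}),
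\begin{equation}\label{G1}
\cG=\int\big(A\cdot B-e^{\psi(x)}\big)\,d\nu-\int A\cdot\big(\tilde\chi(v)-\chi(x)\big)\,d\nu .
\end{equation}
Since either $\beta\ge1$ or $\theta=0$, Taylor expansion gives
\[
\tilde\chi(v)=\chi(x)+\chi_1(v)+O_0(|v|^\beta)+O(L^2|v|^2),
\]
where $\chi_1$ is linear and $\|\chi_1\|\le CL$. Moreover,
\[
\Big|\int v\,d\nu\Big|=\Big|\int v\,(e^\mu-1)\eta g_{r^2\Sigma}\,dv\Big|\le CLr^2 .
\]
By (\ref{small}), the last integral in (\ref{G1}) is at most $C_0\cF r^\beta+o(\cF w)$.

Let $\bar B$ be the mean of $B$ with respect to $\nu$. We use $f\Delta u\le\Delta f$, formula (\ref{normal}) for $f$, and one integration by parts. By (\ref{hdef}) and Lemma \ref{limit},
\[
\int\tr B\,d\nu\le C+\frac1{f(x)}\int(\Delta f)(\exp_xv)\,\eta g_{r^2\Sigma}\,dv
=N\Big(\int h\,\Delta g_{\Sigma_\infty}+o(1)\Big)\le C_0N .
\]
Given $\varphi$ as in (\ref{test}), put $Z=\int B(ry)\varphi(y)\,dy$. In the variable $y=v/r$, the density of $\nu$ converges locally uniformly to $g_{\Sigma_\infty}$. So $B_\pm=\bar B\pm Z$ are means of $B$ with respect to probability measures bounded by $2\nu$. Hence $B_\pm\in\Gamma$, and
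\[
\|B_\pm\|\le C_0\tr B_\pm\le C_0N,\qquad F(B_\pm)\ge e^{\psi(x)}-C_0r^\alpha .
\]
Since $r\|\theta\|\to0$, we have $R(ry)\to I$ in $C^\infty_{loc}$. So (\ref{normal}) and (\ref{hdef}) give $Z/N\to\int\varphi\,\ddb h$.

Choose $\varphi$ first for $P=I$, and then for the limit of the matrices $P$ in Lemma \ref{gap}. By (\ref{test}), parts (a) and (b) of that lemma apply, respectively, with a universal $\delta$. The matrix $\bar B$ is the same in both cases. Averaging the two inequalities gives
\[
A\cdot\bar B-e^{\psi(x)}\ge c_0\big(N^{-q}+\cF N^{-p}\big)-C_0r^\alpha ,
\]
and (\ref{G}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For each $i$, choose a smooth positive function $r_i(\tau)$ with $r_i(0)=r$, and set
\[
\Theta_i(\tau)=a\log r_i(\tau)+\Psi\Big(\frac{r^2}{r_i(\tau)^2}S_i(\tau)\Sigma S_i(\tau)^t\Big).
\]
The function $\log U_i(\tau)-\Theta_i(\tau)+\phi(u(x_i(\tau)))$ has a maximum at $\tau=0$. Write $U=U_i(0)$, so that $w\le U\le C_0w$. The first derivative gives $\dot U_i/U=\dot\Theta_i-\phi'u_i$. We sum the second derivatives with weights $A_i/2$. By (\ref{Udd}) and (\ref{small}),
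\begin{equation}\label{master}
\frac{\cG+\cD}{U}\le\frac12\sum_{i=1}^{2n}A_i\Big[(\dot\Theta_i-\phi'u_i)^2+\ddot\Theta_i+o(b_i^2)\Big]-\phi'A\cdot\ddb u-\phi''\cH .
\end{equation}
If $\theta=0$ and $r_i\equiv r$, then $b_i=1$, and $\dot\Theta_i,\ddot\Theta_i$ are bounded.

\medskip\noindent\emph{The case of Theorem \ref{B}.} With this choice, (\ref{master}) gives $\cG\le C\cF w$. The bound on $\|u\|_{\cC^{a_0}}$ gives $w\le Cr^{a_0}$, and so $N\le Cr^{a_0-2}$. By (\ref{G}),
\[
r^{q(2-a_0)}+\cF r^{p(2-a_0)}\le Cr^\alpha+C\cF(r^\beta+r^{a_0}).
\]
But $q(2-a_0)<\alpha$ and $p(2-a_0)<\beta<\frac{2p}{p+1}<a_0$. This contradicts $r\to0$.

\medskip\noindent\emph{The case of Theorem \ref{A}.} For every $\varepsilon>0$, Young's inequality gives
\[
r^\beta\le r^{\frac{2p}{p+1}}=(N^{-p})^{\frac1{p+1}}w^{\frac p{p+1}}\le\varepsilon N^{-p}+C(\varepsilon,p)w .
\]
If $q=1$, then likewise $r^\alpha=r\le\varepsilon N^{-1}+w/\varepsilon$. If $q=0$, then $r^\alpha=o(N^{-q})$. Since $\cF\ge F(I)$, Lemma \ref{gain} gives
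\begin{equation}\label{G2}
\cG\ge-C_1\cF U
\end{equation}
for every allowed $\theta$. By (\ref{sub}) and (\ref{support}),
\begin{equation}\label{subs}
A\cdot\ddb u=e^\psi-A\cdot\chi\le K\min_iA_i-K^{-1}\cF .
\end{equation}
Put $\cE=\cF+\cH$, so that $\cE\le CL^2\cF$. We use (\ref{master}) twice.

\medskip\noindent\emph{Step 1.} Take $\theta=0$ and $r_i\equiv r$. Since $\phi'<0$, (\ref{master}), (\ref{G2}) and (\ref{subs}) give $\cD\le Cw\cE$. In normal coordinates $\Pi_ve_i=e_i+O(|v|)$. So, by (\ref{hdef}) and (\ref{small}),
\[
\frac rw\,\dot\mu_i(ry)\to\partial_ih(y)\quad\text{locally uniformly}.
\]
If $\partial_ih\not\equiv0$, it follows that $\cD\ge cA_iwN$, and so $A_i\le C\cE/N$.

Let $Y$ be the complex span of these $e_i$, and let $\pi$ be the orthogonal projection onto $Y$. Then $h=h\circ\pi$, and $Y\ne0$ because $h\not\equiv0$. Since $L^2=o(N)$,
\begin{equation}\label{Y}
A_iL^2=o(\cE)\ \ \text{for }e_i\in Y,\qquad\min_iA_i=o(\cF).
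\end{equation}
By (\ref{hmax}), the function $\Sigma'\mapsto e^{\Psi(\Sigma')}-(g_{\Sigma'}*h)(0)$ has a minimum at $\Sigma_\infty$. Therefore
\[
4e^{\Psi(\Sigma_\infty)}\Sigma_\infty^{-1}(\log\Sigma_\infty)^3=\tfrac12D^2(g_{\Sigma_\infty}*h)(0).
\]
The right hand side annihilates $Y^\perp$. Hence
\begin{equation}\label{block}
\Sigma_\infty\xi=\xi\quad\text{for all }\xi\in Y^\perp .
\end{equation}

\medskip\noindent\emph{Step 2.} We now choose $\theta$ so as to cancel the term $\phi'u_i$ in (\ref{master}) for $e_i\in Y^\perp$. Let $\ell$ be the complex linear functional which vanishes on $Y$ and satisfies
\[
a\operatorname{Re}\ell(\xi)=\phi'\,du_x(\xi)\quad\text{for }\xi\in Y^\perp .
\]
Define $\theta_0(v)\xi=\ell(\xi)\pi v$ and $\theta(v)=\theta_0(v)-\theta_0(v)^*$. Then $\theta(v)\in\mathfrak u(n)$ and $\|\theta\|\le CL$.

For $e_i\in Y$ we take $r_i\equiv r$. By (\ref{S}), the bracket in (\ref{master}) is $O(L^2)$. By (\ref{Y}), these indices contribute $o(\cE)$.

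For $e_i\in Y^\perp$ we have $\theta_0(v)^*e_i=0$. So $X_i=z_i\pi$ with $z_i=\ell(e_i)$, and $b_i=1+|z_i|$. We take $r_i(\tau)=r|1+\tau z_i|$, and we write $S_i(\tau)=\Xi_i(\tau)(I+\tau z_i\pi)$. By (\ref{S}),
\[
\dot\Xi_i=\dot S_i-X_i=O_0(1),\qquad\ddot\Xi_i=\ddot S_i-2\dot\Xi_iX_i=O_0(1+|z_i|).
\]
For $t\in\mathbb C$ near $0$ and $\Xi$ near $I$, consider the smooth function
\[
H(t,\Xi,\Sigma)=\Psi\big(|1+t|^{-2}\,\Xi(I+t\pi)\,\Sigma\,(I+\bar t\pi)\Xi^t\big).
\]
The real transpose of $I+t\pi$ is $I+\bar t\pi$. Thus
\[
\Theta_i(\tau)=a\log r+a\log|1+\tau z_i|+H(\tau z_i,\Xi_i(\tau),\Sigma).
\]
The map $(I+t\pi)/|1+t|$ is an isometry on $Y$ and a scalar on $Y^\perp$. So (\ref{block}) gives
\[
H(t,I,\Sigma_\infty)=\Psi(\Sigma_\infty)+(\dim_{\mathbb R}Y^\perp)\,(2\log|1+t|)^4 .
\]
Consequently, the first and second $t$-derivatives of $H$ at $(0,I,\Sigma)$ are $o(1)$. Its other derivatives of order at most two are $O_0(1)$, by Lemma \ref{limit}. The chain rule yields
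\begin{align*}
\dot\Theta_i-\phi'u_i&=O_0(1)+o(|z_i|),\\
\ddot\Theta_i&=-a\operatorname{Re}(z_i^2)+O_0(1+|z_i|)+o(|z_i|^2).
\end{align*}
Since $z_{n+i}=\sqrt{-1}z_i$ and $A_{n+i}=A_i$, the terms $\operatorname{Re}(z_i^2)$ cancel in the sum. Also $a^2|z_i|^2=\phi'^2(u_i^2+u_{n+i}^2)$ for $i\le n$. By the Cauchy-Schwarz inequality, the whole sum in (\ref{master}) is at most
\[
C_2\cF+C_2|\phi'|\sqrt{\cF\cH}+o(\cE).
\]
We insert (\ref{G2}), (\ref{subs}) and (\ref{Y}) into (\ref{master}), and use $\cD\ge0$ and $\phi''=\Lambda|\phi'|$. This gives
\begin{align*}
0&\le(C_1+C_2)\cF+|\phi'|\Big(C_2\sqrt{\cF\cH}-K^{-1}\cF-\Lambda\cH\Big)+o(\cE)\\
&\le(C_1+C_2)\cF-|\phi'|\Big(\frac{\cF}{2K}+(\Lambda-KC_2^2)\cH\Big)+o(\cE).
\end{align*}
Since $u\le0$, we have $|\phi'|\ge\Lambda$. The constants $C_1$ and $C_2$ are universal, so we may take
\[
\Lambda=1+KC_2^2+2K(1+C_1+C_2)
\]
from the start. Then $0\le-\cE+o(\cE)$, which is a contradiction.
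\end{proof}

\section{The proof of Theorem \ref{C}}
We first build a local model in flat coordinates with $\omega=\ddb|z|^2$. Let $b=\beta/p$ in case (1), and $b=\alpha$ in case (2). Then $0<b<1$, and $2-b$ exceeds $\beta$, respectively $\alpha$. Fix an integer $l$ so large that $\kappa=2-b-2/l$ still exceeds $\beta$, respectively $\alpha$. For $z=(z',z'')\in\mathbb C^d\times\mathbb C^{n-d}$ in the unit ball and small $\varepsilon>0$, put
\[
\rho=\big(|z'|^2+|z''|^{2l}+\varepsilon^2\big)^{1/2},\qquad v=\rho^{2-b},\qquad V=\ddb v .
\]
We say that a family of smooth functions $f$ belongs to $S^\mu$ if $|D^jf|\le C_j\rho^{\mu-j}$ for all $j$, uniformly in $\varepsilon$. Orders add under multiplication. If $f\in S^\mu$ and $f\ge c\rho^\mu$, then $1/f\in S^{-\mu}$. Since $\rho$ is uniformly Lipschitz, a family in $S^\mu$ with $0<\mu<2$ is bounded in $\cC^\mu$.

For equations (I) and (II), set $W=V$ and $e=d$, where $1\le d\le n-1$ is chosen below. For equation (III), set $d=1$, $W=T(V)$ and $e=n-1$. Write $s_j=\sigma_j(W)/\sigma_e(W)$.

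\begin{lemma}\label{symbols}
We have $W\ge0$. If $j\le e$, then $s_j\in S^{(e-j)b}$ and $s_j\ge c\rho^{(e-j)b}$. If $j>e$, then $s_j\in S^\kappa$.
\end{lemma}

\begin{proof}
The function $v$ is convex, and the $z'$-block of $V$ is at least $c\rho^{-b}I$. So $W\ge0$, and $W$ has at least $e$ eigenvalues larger than $c\rho^{-b}$. This gives $\sigma_j(W)\ge c\rho^{-jb}$ for $j\le e$.

Next, $v$ is homogeneous of degree $2-b$ in $(z',z'',\varepsilon)$ with weights $(1,1/l,1)$. Hence a principal minor of $V$ with $j'$ indices from $z'$ and $j''$ indices from $z''$ lies in $S^{-j'b+j''\kappa}$. Thus $\sigma_j(V)\in S^{-jb}$ for $j\le d$, and $\sigma_j(V)\in S^{\kappa-db}$ for $j>d$. This settles (I) and (II).

For (III), the entries of $W$ lie in $S^{-b}$, and
\[
(n-1)^n\sigma_n(W)=\sum_{j\ge2}(-1)^j\sigma_j(V)\sigma_1(V)^{n-j}\in S^{\kappa-(n-1)b}.\qedhere
\]
\end{proof}

\begin{lemma}\label{model}
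For a suitable $d$, there are $R>0$ and smooth positive functions $t=t_\varepsilon$ on $\{|z|\le3R\}$ with the following properties. In case (1), $t$ is bounded in $\cC^\beta$ and $F(V+tI)=1$. In case (2), $t\equiv1$ and $\log F(V+I)$ is bounded in $\cC^\alpha$. Away from $z=0$, both $t$ and $1/t$ are bounded in $C^\infty$.
\end{lemma}

\begin{proof}
We use $T(V+tI)=T(V)+tI$ and
\[
\frac{\sigma_i(W+tI)}{\sigma_e(W)}=\sum_{j\le i}\binom{n-j}{i-j}t^{i-j}s_j .
\]

In case (2), take $e=n-m$. This is consistent for (III), where $q=1$ forces $m=1$. For $t=1$ and $i\in\{e,n\}$, the right hand side is at least $1$ and lies in $1+S^\alpha$. The claim follows.

In case (1), take $e=k-1$ for (I), and $e=n-1$ for (II) and (III). The equation $F(V+tI)=1$ becomes, respectively,
\begin{align*}
s_k+(n-k+1)t+\sum_{j<k-1}\binom{n-j}{k-j}t^{k-j}s_j&=s_0,\\
s_n+t+\sum_{j<n-1}t^{n-j}s_j&=s_{n-m}+\sum_{j<n-m}\binom{n-j}{m}t^{n-m-j}s_j .
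\end{align*}
Consider the first equation, or the second with $m\ge2$. The first term on the right is $s_{e-p}$, which lies in $S^\beta$ and is at least $c\rho^\beta$. Substitute $t=s_{e-p}\tau$ and divide by $s_{e-p}$. Since $\kappa>\beta$, we get a polynomial equation
\[
\tau=\tau_0+\sum_jc_j\tau^j,
\]
where $\tau_0>0$ is a constant and $c_j\in S^\mu$ for some $\mu>0$. If $R$ and $\varepsilon$ are small, the $c_j$ are small. The implicit function theorem then gives a solution $\tau$ near $\tau_0$ which is a smooth function of the $c_j$. So $\tau\in S^0$ and $t\in S^\beta$.

If $m=1$, the second equation already has the form $t=1+\sum_jc_jt^j$ with $c_j\in S^\beta$. The same argument gives $t\in1+S^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Shrinking $R$, we regard $\{|z|\le3R\}$ as a subset of the torus. For $i=1,2$, let $\eta_i$ be a cutoff function equal to $1$ on $\{|z|\le iR\}$ and supported in $\{|z|<(i+1)R\}$. For constants $L_1,L_2\ge1$, define
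\[
u=\eta_2\,(v-L_1|z|^2),\qquad\chi=\lambda\omega,\qquad\lambda=L_1+\eta_1t+L_2(1-\eta_1).
\]
On $\{|z|\le2R\}$ we have $\chi_u=V+(\eta_1t+L_2(1-\eta_1))I>0$. This equals $V+tI$ on $\{|z|\le R\}$.

Since $F(I+E)>F(I)$, there is $\delta\in(0,1)$ with $F((1-\delta)I+E)\ge(1+\delta)F(I)$. Choose $L_1$ so large that $F(V+tI)\le L_1F(I)$ on $\{|z|\le R\}$ and $\Delta u\le0$ on $\{R\le|z|\le2R\}$. Then choose $L_2$ so large that $\chi_u\ge I$ and $\Delta u\le n\delta\lambda$ outside $\{|z|\le2R\}$. Both choices are independent of $\varepsilon$.

Define $\psi=\log F(\chi_u)$. Concavity gives $F(B)\le F(I)\tr B/n$. So everywhere on $M$,
\[
e^\psi\le(1+\delta)\lambda F(I)\le F(\chi-\delta\lambda I+\lambda E).
\]
As $1\le\lambda\le C$, this is (\ref{sub}) with a fixed $K$. The bounds for $\chi$ and $\psi$ follow from Lemma \ref{model}, and $u$ is bounded in $\cC^{2-b}$ because $v\in S^{2-b}$. Finally, $\Delta u(0)\ge c\varepsilon^{-b}-C\to\infty$. Subtracting $\sup_Mu$ from $u$ completes the proof.
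\end{proof}

\section{An application of Theorem \ref{A}}
Since Theorem \ref{A} assumes no bound on $u$, it produces classical solutions for non-smooth data.

\begin{theorem}
Let $F$ be as in (I), or as in (III) with $m=n$. Let $\chi\in\cC^{2p/(p+1)}(M)$ take values in $\Gamma$, and let $\psi\in C^\alpha(M)$ with $0<\alpha<1$. Then there is a unique pair $(u,c)\in C^{2,\alpha}(M)\times\mathbb R$ such that
\[
F(\chi_u)=e^{\psi+c},\qquad\chi_u\in\Gamma,\qquad\sup_Mu=0 .
\]
\end{theorem}

\begin{proof}
Approximate $(\chi,\psi)$ uniformly by smooth $(\chi_j,\psi_j)$ with bounded norms in $\cC^{2p/(p+1)}\times C^\alpha$. For smooth data with $\chi_j\in\Gamma$, these equations have smooth solutions $(u_j,c_j)$ on every compact almost Hermitian manifold \cite{CTW,CHZ}. Evaluating at the extrema of $u_j$ gives $|c_j|\le\sup_M|\log F(\chi_j)-\psi_j|\le C$. Since $q=0$, condition (\ref{sub}) holds uniformly. Theorem \ref{A} bounds $u_j$ in $C^{2,\alpha}$, and a subsequence converges to a solution.

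Given two solutions, we evaluate at the extrema of their difference and find that the constants agree. The strong maximum principle then shows that the functions agree.
\end{proof}

\section{Appendix}
The first lemma is proved by the argument of Sz\'ekelyhidi \cite{Sz}. We include it to make clear that it uses neither derivatives of the data nor integrability of $J$.

\begin{lemma}\label{C0}
If $u\in C^2(M)$ solves (\ref{eq}), and (\ref{data}) and (\ref{sub}) hold, then $\|u\|_{L^\infty(M)}\le C$.
\end{lemma}

\begin{proof}
We have $\Delta u\ge-C$ and $\sup_Mu=0$. The weak Harnack inequality and a covering argument give $\int_M|u|^s\omega^n\le C$ for some $s>0$.

Take a real coordinate ball $\{|z|\le1\}$ of uniform size centered at a minimum point of $u$, and put $v=u+\varepsilon|z|^2$. Let $\Omega$ be the set of points where $|Dv|\le\varepsilon/2$ and the tangent plane lies below $v$ on the whole ball. Alexandrov's argument gives
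\[
c\varepsilon^{2n}\le\int_\Omega\det D^2v .
\]
On $\Omega$ we have $u\le\inf_Mu+\varepsilon$, $|Du|\le3\varepsilon$ and $D^2v\ge0$. So $\ddb u=H+O(\varepsilon)$ there, where $H\ge0$ is the $J$-invariant part of $D^2v$. Fix $\varepsilon$ so small that the error has norm less than $K^{-1}$.

If $H$ had an eigenvalue at least $K$, then $\chi_u>\chi-K^{-1}I+KE$ for some $E$, contradicting (\ref{eq}) and (\ref{sub}). Hence $H\le KI$, and so $0\le D^2v\le CI$ on $\Omega$. Thus $|\Omega|\ge c$, and the integral bound controls $\inf_Mu$.
\end{proof}

The second lemma is the classical description of H\"older spaces by the heat kernel.

\begin{lemma}\label{heat}
Let $1<a<2$, and let $h\in C^1(\mathbb R^{2n})$ satisfy $[Dh]_{C^{a-1}}<\infty$. If $|g_{sI}*h-h|\le s^{a/2}$ for all $s>0$, then $[Dh]_{C^{a-1}}\le C(n,a)$.
\end{lemma}

\begin{proof}
Put $h_s=g_{sI}*h$. Since $h_{2s}-h_s=g_{sI}*(h_s-h)$, we have
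\[
|D^j(h_{2s}-h_s)|\le C(n)s^{(a-j)/2},\qquad j=1,2 .
\]
Also $Dh_s\to Dh$ as $s\to0$, and $D^2h_s\to0$ as $s\to\infty$. Summing over dyadic scales gives $|Dh_s-Dh|\le Cs^{(a-1)/2}$ and $|D^2h_s|\le Cs^{(a-2)/2}$. Taking $s=|y-y'|^2$, we obtain $|Dh(y)-Dh(y')|\le C|y-y'|^{a-1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bl} Z. B{\l}ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. 222 (1999).
\bibitem{CC} X. Chen, J. Cheng, \emph{Gradient estimate for complex Monge-Amp\`ere equation with continuous right hand side}, arXiv:2201.13330.
\bibitem{Chu} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{CHZ} J. Chu, L. Huang, J. Zhang, \emph{Fully non-linear elliptic equations on compact almost Hermitian manifolds}, Calc. Var. Partial Differential Equations 62 (2023).
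\bibitem{CTW} J. Chu, V. Tosatti, B. Weinkove, \emph{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019).
\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26 (1994).
\bibitem{DH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng, X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.
\bibitem{DK} S. Dinew, S. Ko{\l}odziej, \emph{Liouville and Calabi-Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017).
\bibitem{FLM} H. Fang, M. Lai, X.-N. Ma, \emph{On a class of fully nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011).
\bibitem{HMW} Z. Hou, X.-N. Ma, D. Wu, \emph{A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010).
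\bibitem{HZ} L. Huang, X. Zhang, \emph{The Dirichlet problem for complex Monge-Amp\`ere equations with H\"older continuous right-hand sides}, arXiv:2611.11173.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{JL} K. Ji, L. Liang, \emph{Interior Hessian estimates for semi-convex solutions of the $\sigma_2/\sigma_1$ equation with Lipschitz right-hand sides}, arXiv:2608.24530.
\bibitem{JLZ} X. Jin, J. Liu, X. Zhang, \emph{Interior regularity of real and complex $k$-Hessian equations}, arXiv:2612.06142.
\bibitem{JLZ2} X. Jin, J. Liu, X. Zhang, \emph{Sharp H\"older estimates for complex $k$-Hessian equations on compact K\"ahler manifolds}, arXiv:2612.26292.
\bibitem{LLZ} C. Li, J. Li, X. Zhang, \emph{A $C^{2,\alpha}$ estimate of the complex Monge-Amp\`ere equation}, J. Funct. Anal. 275 (2018).
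\bibitem{LWZ} H. Li, B. Wang, K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.
\bibitem{LT} M. Lin, N. S. Trudinger, \emph{On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. 50 (1994).
\bibitem{SW} J. Song, B. Weinkove, \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).
\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. 109 (2018).
\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove, X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{TW} V. Tosatti, B. Weinkove, \emph{The Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017).
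\bibitem{Xu} Xu, \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on K\"ahler manifolds}, arXiv:2611.30954.
\bibitem{Herm} \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, preprint, arXiv:2612.15060.
\bibitem{Quot} \emph{Interior estimates for inhomogeneous Hessian quotient equations}, preprint, arXiv:2612.24198.
\end{thebibliography}

\end{document}
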